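# The fundamental theorem of asset pricing at a fixed transaction cost: a dichotomy between one stock and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a market with continuous bid and ask prices has a consistent price system, with no robustness or strictness assumption. For one stock, such a system exists if and only if there is no free lunch with bounded risk for simple strategies. For two or more stocks, no theorem of this kind is possible. On Wiener space, at any fixed proportional cost, the markets that have a consistent price system form a complete analytic set. Hence no condition that forbids sequences of strategies with a Borel property can characterize them. The number of successive bounded-risk limits needed to reveal an arbitrage can be any countable successor ordinal.

## 1. Introduction

### 1.1 Setting

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le1},P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_1$. The market consists of cash and $d$ stocks, with bounded, continuous, adapted bid and ask prices $b^i\le a^i$. The spread and the cost of a trade $h\in\mathbb R^d$ are
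$$H_t=\prod_i[b^i_t,a^i_t],\qquad \kappa_t(h)=\max_{x\in H_t}h\cdot x .$$

A *strategy* is a process $\phi_t=\sum_{j=1}^nh_j1_{\{\tau_j\le t\}}$, where the $\tau_j\le1$ are stopping times, each $h_j$ is bounded and $\mathcal F_{\tau_j}$-measurable, and $\sum_jh_j=0$. We set $\phi_{0-}=0$. The gain of $\phi$ and the cone of attainable claims are
$$G(\phi)=-\sum_t\kappa_t(\Delta\phi_t),\qquad C=\{f\in L^\infty: f\le G(\phi)\text{ for some }\phi\}.$$

A *consistent price system* (CPS) is a probability $Q\sim P$ together with a $Q$-martingale $X$ such that $X_t\in H_t$ for all $t$. Let $\mathcal Q$ be the set of such $Q$.

For $D\subset L^\infty$, let $D'$ be the set of limits in probability of uniformly bounded sequences in $D$. For countable ordinals $\gamma$, define increasing convex cones
$$C^{(0)}=C,\qquad C^{(\gamma)}=\Big(\bigcup_{\delta<\gamma}C^{(\delta)}\Big)'\quad(\gamma>0).$$
A *free lunch of order $\gamma$* is a nonzero element of $C^{(\gamma)}\cap L^\infty_+$. Order 0 is arbitrage. Absence of order 1 is *no free lunch with bounded risk* (NFLBR).

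### 1.2 What was known

Without friction, Delbaen [D] proved for every $d$ that NFLBR is equivalent to the existence of an equivalent martingale measure. Delbaen and Schachermayer [DS] then treated locally bounded semimartingales. These theorems replace the weak\* closure in the Kreps–Yan theorem by limits of *sequences* of strategies. With friction, characterizations through a topological closure go back to Jouini and Kallal [JK].

In finite discrete time the following is known.

- Absence of arbitrage does not imply a CPS. Robust no-arbitrage is equivalent to a strictly consistent system (Schachermayer [S]).
- With one stock, absence of arbitrage does imply a CPS (Grigoriev [G]). With two stocks it does not (Kühn [K1]).
- A CPS exists exactly when the closure in probability of the attainable cone is arbitrage-free. That closure is then the cone of an adjusted market (Jacka, Berkaoui and Warren [JBW]).
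- A CPS exists exactly when some market at least as favourable satisfies prospective strict no-arbitrage (Kühn and Molitor [KM]).

In continuous time, the known sequential theorems either vary the spread or strengthen the no-arbitrage condition.

- For one continuous stock, NFLBR at *every* positive cost is equivalent to a CPS at *every* positive cost (Guasoni, Rásonyi and Schachermayer [GRS]).
- *Robust* no free lunch with vanishing risk is equivalent to a *strictly* consistent system. This is due to Guasoni, Lépinette and Rásonyi [GLR] for one stock, and to Bouchard, Lépinette and Taflin [BLT] for many continuous prices.
- Kühn [K2] treats one stock whose spread may vanish. He assumes a prospective *strict* condition and regularity of the zeros of the spread.

To my knowledge, it has remained open whether the existence of a CPS for the given spread has a characterization like Delbaen's. We settle this for continuous prices.

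### 1.3 Results

**Theorem 1 (one stock).** *Let $d=1$. A CPS exists if and only if NFLBR holds. In that case $C'$ is weak\* closed and*
$$C'=\{f\in L^\infty:E_Qf\le0\text{ for all }Q\in\mathcal Q\}.$$

The filtration is arbitrary and the spread may vanish anywhere. The theorem is a continuous-time counterpart of Grigoriev's theorem and of the closure theorem of [JBW].

Now take the augmented filtration of a Brownian motion and fix $\lambda\in(0,1)$. Let $\mathcal S_d$ be the Polish space of continuous adapted $[0,1]^d$-valued processes, with metric $E\sup_t|S_t-\tilde S_t|$. Each $S\in\mathcal S_d$ defines the market $b=(1-\lambda)S$, $a=S$.

An analytic set is a projection of a Borel set. It is *complete* if every analytic subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. The complement of a complete analytic set is not analytic [Ke].

**Theorem 2 (two or more stocks).** *Let $d\ge2$ and $\lambda\in(0,1)$.*

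*(a) The set of $S\in\mathcal S_d$ that admit a CPS is complete analytic. In particular it is not Borel.*

*(b) For every countable ordinal $\gamma$, some $S\in\mathcal S_d$ has a free lunch of order $\gamma+1$ but none of order $\gamma$.*

*(c) There are a bounded claim $f$ and a compact set of markets in $\mathcal S_d$, all admitting a CPS, on which the dual superhedging price $\sup_{Q\in\mathcal Q}E_Qf$ is not a Borel function of $S$.*

The prices in our examples are bounded away from zero, and almost every path is piecewise linear with finitely many pieces.

**Corollary 3.** *Let $d\ge2$. There is no Polish space $\mathcal W$ and Borel set $\mathcal R\subset\mathcal S_d\times\mathcal W$ such that*
$$S\text{ has no CPS}\iff (S,w)\in\mathcal R\text{ for some }w\in\mathcal W .$$

This follows from (a), because the projection of $\mathcal R$ is analytic. Here $w$ stands for a free lunch: a strategy, a sequence of strategies, or any countable array of them. The corollary covers every class of strategies, admissibility rule and mode of convergence that has a Borel description.

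For $d=1$ such a relation exists by Theorem 1, and for $\lambda=0$ it exists by [D]. The robust conditions escape the corollary because they assert the existence of a second market.

The construction also applies to the discrete model of [S] and [JBW].

**Corollary 4.** *For every $T\ge2$ there is a $T$-period bid–ask market with cash and two stocks, on a countable probability space, that has no CPS and no free lunch of order $T-2$. Unbounded strategies are allowed here. In particular, NFLBR does not imply a CPS when $T=3$.*

## 2. Standard facts

Let $\mu\sim P$ be a finite measure and $X$ a bounded $\mu$-martingale. Optional sampling gives $\int\sum_jh_j\cdot X_{\tau_j}\,d\mu=0$. Hence
$$\int G(\phi)\,d\mu\le\Big(\sum_j\|h_j\|_\infty\Big)\int\sup_t\operatorname{dist}(X_t,H_t)\,d\mu.\tag{1}$$
Thus $E_Q\le0$ on $C$ for $Q\in\mathcal Q$. By bounded convergence the same holds on each $C^{(\gamma)}$. So a CPS excludes free lunches of every order.

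We use two classical theorems (see [DS]). Let $D\subset L^\infty$ be a convex cone.

- **Krein–Šmulian.** If $D'=D$, then $D$ is weak\* closed.
- **Kreps–Yan.** If $D$ is weak\* closed, contains $-L^\infty_+$, and satisfies $D\cap L^\infty_+=\{0\}$, then $E_Q\le0$ on $D$ for some $Q\sim P$.

The next fact goes back to [JK].

**Lemma 5.** *If $Q\sim P$ and $E_Q\le0$ on $C$, then $Q\in\mathcal Q$.*

*Proof.* Fix a grid $0=t_0<\dots<t_n=1$. The adapted sequences $x_k\in H_{t_k}$ form a weakly compact convex set in $L^2(Q)$. Suppose none is a martingale. Strictly separate $0$ from the image of this set under
$$x\mapsto\big(E_Q[x_{k+1}-x_k\mid\mathcal F_{t_k}]\big)_{k<n}.$$
This gives adapted $\phi_k$, which we may take bounded, such that $E_Q\sum_k\phi_k\cdot(x_{k+1}-x_k)>0$ for every such $x$. Choose $x_k$ to be the ask where $\phi$ buys and the bid elsewhere. Summation by parts gives $E_QG(\phi)>0$, a contradiction.

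So each dyadic grid carries a martingale in the spread. Let $\xi$ be a weak cluster point of their terminal values. Then $E_Q[\xi\mid\mathcal F_t]\in H_t$ for dyadic $t$, and for all $t$ by right-continuity. ∎

Finally, NFLBR implies the following.

**(N)** *If $g_n\in C$ are uniformly bounded below and $g_n^-\to0$ in probability, then $g_n\to0$ in probability.*

Otherwise a subsequence of $g_n\wedge1$ converges weakly in $L^2$ to a nonzero $f\ge0$, and $f\in C'$ by Mazur's lemma.

For $M\ge0$ put $\Phi_M=\{\phi:G(\phi)\ge-M\}$. Applying (N) to $G(\phi^n)/n$ gives:

**(B)** *The gains of the strategies in $\Phi_M$ are bounded in probability.*

## 3. One stock: proof of Theorem 1

Assume $d=1$ and NFLBR. We show that a claim $f\in C'$ with $f\ge-m$ can be approximated with losses of at most $m+\varepsilon$.

In the frictionless theory one does this by stopping when wealth falls below $-m-\varepsilon$. With a spread, that event need not be unlikely. We first control the liquidation value at each fixed stopping time. We then control its left limits by delaying trades. A separation argument turns these two estimates into one that is uniform in time.

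### 3.1 Effective prices

We use the best prices an investor can guarantee by waiting. These are the "actual" prices of [K2], which build on [GLR].

**Lemma 6.** *There are càdlàg adapted processes $b\le\beta\le\alpha\le a$ with the following properties, where $I_t=[\beta_t,\alpha_t]$.*

*(i) $I_t\subset I_{t-}$.*

*(ii) For each stopping time $\tau\le 1$ and $\eta>0$, both $\{\sup_{t\ge\tau}\beta_t\le\beta_\tau+\eta\}$ and $\{\inf_{t\ge\tau}\alpha_t\ge\alpha_\tau-\eta\}$ have a.s. positive conditional probability given $\mathcal F_\tau$.*

*(iii) The bid–ask pair $(\beta,\alpha)$ generates the same cone $C$.*

*Proof.* Let $\bar b_t=\max_{u\ge t}b_u$. The optional projection $N^p$ of the bounded continuous process $e^{-p\bar b}$ is right-continuous [DM, VI.47]. Put $\beta=\inf_{p\in\mathbb N}(-p^{-1}\log N^p)$. Conditional $L^p$ norms increase to the conditional essential supremum. So $\beta_\tau$ is the largest $\mathcal F_\tau$-measurable variable below $\bar b_\tau$. In particular $\beta_\tau\ge b_\tau$.

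Let $\sigma\le\tau$ be stopping times. On the $\mathcal F_\tau$-event $\{\beta_\sigma>\max_{[\sigma,\tau]}b\}$ we have $\bar b_\tau\ge\beta_\sigma$, hence $\beta_\tau\ge\beta_\sigma$. Therefore
$$\beta_\sigma\le\beta_\tau+\operatorname{osc}_{[\sigma,\tau]}b.\tag{2}$$

If $\tau_n\downarrow\tau$, then (2) gives $\liminf\beta_{\tau_n}\ge\beta_\tau$. Also $\limsup\beta_{\tau_n}\le\beta_\tau$, since $\beta$ is an infimum of right-continuous processes. A bounded optional process whose expectations converge along every such sequence is right-continuous [DM, VI.48]. So $\beta$ is right-continuous, and (2) and $b\le\beta\le\bar b$ hold pathwise. By (2), left limits exist and $\beta_{t-}\le\beta_t$. Property (ii) for $\beta$ follows from $\sup_{t\ge\tau}\beta_t\le\bar b_\tau$ and the maximality of $\beta_\tau$. Construct $\alpha$ symmetrically.

A sale decided at $\tau$ can be executed at the stopping time $\inf\{t\ge\tau:b_t\ge\beta_\tau\}\le1$, for at least $\beta_\tau$. Similarly, a purchase can be executed for at most $\alpha_\tau$. Thus $(\beta_t-\alpha_t)^+\in C$, which forces $\beta\le\alpha$. The same observation proves (iii), because netting simultaneous trades never raises their cost. ∎

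For the rest of Section 3, $\kappa$, $G$ and $\Phi_M$ refer to $(\beta,\alpha)$. Properties (N) and (B) still hold. "By symmetry" refers to the map $(\beta,\alpha,\phi)\mapsto(-\alpha,-\beta,-\phi)$.

For a strategy $\phi$ define
$$\ell_t(x)=\phi_tx-\sum_{s\le t}\kappa_s(\Delta\phi_s),\qquad V_t=\min_{I_t}\ell_t,\qquad W_t=\max_{I_t}\ell_t,$$
with $\ell_{0-}=0$ and $V_{0-}=0$. The liquidation value $V$ and the cost value $W$ are bounded and càdlàg, and $V_1=G$. The map $\phi\mapsto V_t(\phi)$ is concave and positively homogeneous. We need three elementary facts.

- **(P1)** $\ell_t\le\ell_{t-}$ on $I_t$. Hence $\ell_t(x)$ is nonincreasing in $t$ while $x\in I_t$.
- **(P2)** If $\theta$ is a stopping time, then on $\{\theta\le1\}$ we have $G(\phi1_{[0,\theta)})=\min_{I_\theta}\ell_{\theta-}\ge\max(V_{\theta-},V_\theta)$.
- **(P3)** Replacing $\phi_t$ by a number between $0$ and $\phi_t$, with the past unchanged, does not decrease $V_t$.

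Here (P2) uses (P1) and Lemma 6(i), and (P3) uses the subadditivity of $\kappa_t$.

### 3.2 A fixed stopping time

**Lemma 7.** *(a) If $\phi\in\Phi_M$, then $V(\phi)\ge-M$.*

*(b) Let $m\ge0$ and $\phi^n\in\Phi_M$, with $(G(\phi^n)+m)^-\to0$ in probability. Then $(V_\tau(\phi^n)+m)^-\to0$ in probability for every stopping time $\tau\le1$.*

*Proof.* Assume the hypotheses of (b). A superscript $n$ refers to $\phi^n$.

*Step 1: $(\inf_tW^n_t+m)^-\to0$ in probability.* Fix $\delta>0$ and let $\theta_n=\inf\{t:W^n_t<-m-\delta\}$, with $\inf\emptyset=\infty$. The strategy $\phi^n1_{[\theta_n,1]}$ has gain
$$1_{\{\theta_n\le1\}}(G(\phi^n)-W^n_{\theta_n})\ge1_{\{\theta_n\le1\}}(G(\phi^n)+m+\delta).$$
By (N), $P(\theta_n\le1)\to0$.

*Step 2: for each $\eta>0$, $(V^n_\tau+\eta|\phi^n_\tau|+m)^-\to0$ in probability.* By symmetry, consider only the event $\{\phi^n_\tau\ge0\}$. Put $x=\beta_\tau+\eta$, so that $V^n_\tau+\eta|\phi^n_\tau|=\ell^n_\tau(x)$. Work on $D=\{\sup_{t\ge\tau}\beta_t\le x\}$ and let
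$$\theta=\inf\{t\ge\tau:\phi^n_t\le0\text{ or }\alpha_t\le x\}\le1.$$
The function $\ell^n_\theta$ attains its maximum over $I_\theta$ at some $y\le x$. Indeed, take $y=\beta_\theta$ if $\phi^n_\theta\le0$, and $y=\alpha_\theta$ otherwise.

If $\theta=\tau$, this gives $W^n_\theta\le\ell^n_\tau(x)$. If $\theta>\tau$, then $\phi^n_{\theta-}>0$ and $x\in I_t$ on $[\tau,\theta)$, so
$$W^n_\theta=\ell^n_\theta(y)\le\ell^n_{\theta-}(y)\le\ell^n_{\theta-}(x)\le\ell^n_\tau(x).$$
By Step 1, for each $\delta>0$ the $\mathcal F_\tau$-events $D_n=\{\phi^n_\tau\ge0,\ \ell^n_\tau(x)<-m-\delta\}$ satisfy $P(D_n\cap D)\to0$. Since $P(D\mid\mathcal F_\tau)>0$ a.s., we get $P(D_n)\to0$.

Applying Step 2 to a constant sequence with $m=M$, and letting $\eta\downarrow0$, proves (a).

*Step 3.* This step adapts an idea of [JBW]: a position available in unlimited size at no cost removes the friction on one side.

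Suppose (b) fails. By symmetry, along a subsequence and for some $\delta>0$, the events
$$E_n=\{\phi^n_\tau\ge0,\ V^n_\tau<-m-\delta\}$$
have probability at least $\delta$. By Step 2, $P(E_n\cap\{\phi^n_\tau\le R\})\to0$ for every $R$. Pass to a further subsequence with $P(E_n\cap\{\phi^n_\tau\le2^n\})\le2^{-n}$.

By Borel–Cantelli, $\sum_j2^{-j}(\phi^j_\tau)^+=\infty$ a.s. on $\Gamma=\limsup E_n$. Also $P(E_n\setminus\Gamma)\to0$. So for large $n$ there is $n'\ge n$ such that
$$F_n=E_n\cap\Big\{\sum_{j=n}^{n'}2^{-j}(\phi^j_\tau)^+\ge\phi^n_\tau\Big\}$$
has probability at least $\delta/2$.

Let $\psi^n$ equal $\sum_{j=n}^{n'}2^{-j}\phi^j$ before $\tau$, and $1_{F_n}\phi^n$ from $\tau$ on. Then $\psi^n_\tau=\sum_{j=n}^{n'}2^{-j}r(\phi^j_\tau)^+$ for some random $r\in[0,1]$. By (a), (P3) and superadditivity, $V_\tau(\psi^n)\ge-2^{1-n}M$. Since $G-V_\tau$ depends only on the positions during $[\tau,1]$,
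$$G(\psi^n)=V_\tau(\psi^n)+1_{F_n}(G(\phi^n)-V^n_\tau)\ge-2^{1-n}M+1_{F_n}(G(\phi^n)+m+\delta).$$
This contradicts (N). ∎

### 3.3 Left limits

**Lemma 8.** *Let $\tau$ be a stopping time with values in $(0,1]$, and let $M\ge0$ and $0<\varepsilon<1$. There is $\delta>0$ with the following property. For every stopping time $\sigma\le\tau$ with $E(\tau-\sigma)<\delta$ and every $\phi\in\Phi_M$, there is a strategy $\tilde\phi$, equal to $\phi$ outside $(\sigma,\tau)$, such that $G(\tilde\phi)\ge G(\phi)-\varepsilon$ and*
$$P\big(\sigma<\tau,\ \tilde V_{\tau-}<\min(V_\sigma,V_\tau)-\varepsilon\big)\le\varepsilon .$$

*Proof.* Choose constants in the following order.

- Choose $r>0$ so that, outside an event of probability $\varepsilon/6$, each nonzero jump of $\beta$ or $\alpha$ at $\tau$ has size greater than $r$.
- By (B), choose $K$ with $P(G(\psi)>K)\le\varepsilon/6$ for all $\psi\in\Phi_{M+1}$.
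- Choose $R$ with $Rr/4>K+M$ and $\eta:=\varepsilon/(4R)<r/8$.

Define
$$\rho=\tau\wedge\inf\{t\ge\sigma:|\beta_t-\beta_\sigma|\vee|\alpha_t-\alpha_\sigma|>\eta\}.$$
Since left limits exist at $\tau$, we can choose $\delta$ so that $P(\rho<\tau)\le\varepsilon/6$ for every admissible $\sigma$. By Lemma 6(i), $\beta_\rho\ge\beta_\sigma-\eta$ and $\alpha_\rho\le\alpha_\sigma+\eta$.

*The modification.* Let $\chi=(\phi\wedge R)\vee(-R)$. On the event $\{\alpha_\sigma-\beta_\sigma>2\eta\}$, set
$$\tilde\phi_t=\phi_t-\chi_t+\chi_\sigma\qquad(\sigma\le t<\rho).$$
Elsewhere set $\tilde\phi=\phi$. So the trades of $\chi$ in $(\sigma,\rho)$ are cancelled, and their sum $h$, with $|h|\le2R$, is traded at $\rho$.

The increments of $\chi$ and $\phi-\chi$ never have opposite signs, so their costs add. On $(\sigma,\rho)$, the interval $I_t$ contains $[\beta_\sigma+\eta,\alpha_\sigma-\eta]$. Cancelling therefore saves at least $h^+(\alpha_\sigma-\eta)-h^-(\beta_\sigma+\eta)$. The extra trade costs at most $h^+(\alpha_\sigma+\eta)-h^-(\beta_\sigma-\eta)$. The loss is at most $4R\eta=\varepsilon$. Thus $G(\tilde\phi)\ge G(\phi)-\varepsilon$ and $\tilde V_\tau\ge V_\tau-\varepsilon$.

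*The left limit.* Work on $\{\sigma<\tau\}$, outside the two exceptional events above. If $I_\tau=I_{\tau-}$, then $\tilde V_{\tau-}\ge\tilde V_\tau$ by (P1), and we are done. Otherwise $\alpha_{\tau-}-\beta_{\tau-}>r$. Then the modification is in force on $[\sigma,\tau)$. Throughout that interval, the midpoint $c$ of $I_\sigma$ lies in $I_t$ at distance at least $r/4$ from both endpoints.

We treat $\phi_\sigma\ge0$, discarding two more events of probability at most $\varepsilon/6$ each. The case $\phi_\sigma<0$ is symmetric and uses the remaining $2\varepsilon/6$.

First, let $u=1\wedge\inf\{t>\sigma:\phi_t<0\}$. By (P2) and Lemma 7(a), $\phi1_{[0,u)}\in\Phi_M$. Discard the event that its gain exceeds $K$. If $\phi_t<-R$ for some $t\in(\sigma,\tau)$, then $\sigma<u\le t$ and
$$\ell_t(c)\le\ell_u(c)\le\ell_u(\beta_u)\le\ell_{u-}(\beta_u)=G(\phi1_{[0,u)})\le K.$$
This gives $V_t\le K-Rr/4<-M$, which is impossible. So $\phi\ge-R$ on $[\sigma,\tau)$. Consequently $\tilde\phi_{\tau-}\ge0$ and $\tilde V_{\tau-}=\tilde\ell_{\tau-}(\beta_{\tau-})$. If $\beta$ does not jump at $\tau$, this is at least $\tilde V_\tau$ by (P1), and we are done.

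Second, let $\theta=\inf\{t\ge\sigma:\phi_t>R\}$. On $\{\theta<\rho\}$, let $\psi$ equal $\phi$ before $\theta$, equal $R$ on $[\theta,\rho)$, and vanish afterwards. Elsewhere let $\psi=\phi$. By (P3),
$$G(\psi)\ge-M+R(\beta_\rho-\beta_\theta)\quad\text{on }\{\theta<\rho\}.$$
Since $\beta_\rho-\beta_\theta\ge-2\eta$ there, $\psi\in\Phi_{M+1}$. Discard the event $\{G(\psi)>K\}$.

Suppose now that $\beta$ jumps at $\tau$. If $\theta<\tau$, then $G(\psi)\ge-M+R(r-2\eta)>K$, which has been excluded. So $|\phi|\le R$ on $[\sigma,\tau)$, and $\tilde\phi$ is constant there. Hence $\tilde V_{\tau-}\ge V_\sigma-R\eta\ge V_\sigma-\varepsilon$. ∎

### 3.4 Reducing the risk

**Proposition 9.** *Let $m\ge0$ and $f\in C'$ with $f\ge-m$. Then $f$ is a limit in probability of claims $f_k\in C$ with $-m-1/k\le f_k\le f$.*

*Proof.* Choose $M$ and $\phi^n\in\Phi_M$ with $E(f-G(\phi^n))^+\to0$. Fix $\varepsilon>0$ and put
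$$\mathcal K=\{\phi:E(f-G(\phi))^+<\varepsilon\},\qquad U(\phi)=(V(\phi)+m)^-.$$
The set $\mathcal K$ is convex, and $U$ is convex in $\phi$. We claim that
$$\inf_{\phi\in\mathcal K}E\sup_tU_t(\phi)^2=0.\tag{3}$$

Suppose not. Consider the Banach space of measurable càdlàg processes with norm $\|\sup_t|Y_t|\|_2$. The processes that dominate some $U(\phi)$, $\phi\in\mathcal K$, form a convex set at positive distance from $0$. So some continuous linear functional $\Lambda$ satisfies $\Lambda(U(\phi))\ge1$ for all $\phi\in\mathcal K$.

By [DM, VII.65], every such functional has the form
$$\Lambda(Y)=E\int_{[0,1]}Y_t\,dA^1_t+E\int_{(0,1]}Y_{t-}\,dA^2_t,$$
where $A^1,A^2$ have square-integrable variation and need not be adapted. Take the dual optional projection of the variation of $A^1$ and the dual predictable projection of the variation of $A^2$. Move the continuous part of the second into the first. For bounded adapted $Y\ge0$ we obtain
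$$\Lambda(Y)\le E\int_{[0,1]}Y_t\,dA^o_t+E\sum_{t>0}Y_{t-}\,\Delta A^p_t.\tag{4}$$
Here $A^o$ and $A^p$ are integrable increasing processes, optional and predictable respectively.

Fix $0<\zeta<\min(1,\varepsilon/2)$. Let $\tau_0=0$, and let $\tau_1\le\tau_2\le\cdots$ be the successive times, capped at $1$, at which $\Delta A^p$ exceeds a positive threshold. These times are predictable. Choose the threshold and $N$ so that the jumps of $A^p$ outside $\{\tau_1,\dots,\tau_N\}$ have total expected size below $\zeta$.

Using announcing sequences, choose stopping times $\sigma_j\in[\tau_{j-1},\tau_j]$, with $\sigma_j<\tau_j$ whenever $\tau_{j-1}<\tau_j$. Take them close enough to $\tau_j$ that:

- Lemma 8 applies to each pair $(\sigma_j,\tau_j)$ with tolerance $\zeta/N$;
- the set $O=\bigcup_{j\le N}(\sigma_j,\tau_j)$ has expected $A^o$-measure below $\zeta$.

Apply all $N$ modifications to $\phi^n$ and call the result $\hat\phi^n$. They alter trades in the disjoint intervals $(\sigma_j,\tau_j]$, so their effects on costs add. Thus $G(\hat\phi^n)\ge G(\phi^n)-\zeta$. It follows that $\hat\phi^n\in\mathcal K$ for large $n$, and that $U(\hat\phi^n)\le L:=M+1$ by Lemma 7(a).

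Write $U^n=U(\phi^n)$. Off $O$ we have $U(\hat\phi^n)\le U^n+\zeta$. Outside an event of probability at most $\zeta$, we also have
$$U_{\tau_j-}(\hat\phi^n)\le U^n_{\sigma_j}+U^n_{\tau_j}+\zeta\quad\text{for all }j\le N\text{ with }\tau_{j-1}<\tau_j.$$
So (4) gives, for large $n$,
$$1\le E\int U^n\,dA^o+E\Big[A^p_1\sum_{j\le N}(U^n_{\sigma_j}+U^n_{\tau_j})\Big]+\zeta\,E(A^o_1+A^p_1+2L)+L\sup_{P(F)\le\zeta}E[A^p_11_F].$$

The second term tends to $0$ as $n\to\infty$, by Lemma 7(b) and dominated convergence. So does the first, because it equals
$$\int_0^\infty E[U^n_{\theta_x};\,\theta_x\le1]\,dx,\qquad\theta_x=\inf\{t:A^o_t\ge x\}.$$
The last two terms sum to less than $1$ if $\zeta$ is small. This contradiction proves (3).

Now choose $\phi\in\mathcal K$ with $P(\sup_tU_t(\phi)>\varepsilon)<\varepsilon$. Let $\theta=\inf\{t:V_t<-m-\varepsilon\}$ and $g=G(\phi1_{[0,\theta)})$. By (P2), $g\ge-m-\varepsilon$. Also $g=G(\phi)$ outside an event of probability less than $\varepsilon$. Take $\varepsilon=1/k$ and $f_k=f\wedge g$. ∎

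*Proof of Theorem 1.* A CPS implies NFLBR by (1). Conversely, assume NFLBR. Proposition 9 and a diagonal argument give $(C')'=C'$, so $C'$ is weak\* closed. The Kreps–Yan theorem and Lemma 5 give some $Q\in\mathcal Q$.

If $f\notin C'$, separation gives $Y\in L^1_+$ with $E[Yf]>0\ge E[Yg]$ for all $g\in C$. For small $\varepsilon>0$, normalize $Y+\varepsilon\,dQ/dP$ to a probability density. By Lemma 5 it defines an element of $\mathcal Q$, under which $f$ has positive expectation. ∎

## 4. Two stocks: proof of Theorem 2

Adding constant stocks changes neither $C$ nor $\mathcal Q$, so take $d=2$ in the examples.

A *tree* is a nonempty set $\mathcal T$ of finite sequences of positive integers, closed under initial segments. We write $|s|$ for the length of $s$, $s|i$ for its initial segment of length $i$, and $sn$ for its extension by $n$. Trees form a compact metrizable space, in which those with an infinite branch form a complete analytic set [Ke, 27.1].

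A tree with no infinite branch is *well founded*. It carries the rank
$$\operatorname{rk}(s)=\sup\{\operatorname{rk}(sn)+1:sn\in\mathcal T\},\qquad\sup\emptyset=0.$$
Every countable ordinal occurs as $\operatorname{rk}(\emptyset)$.

We build a market $S^{\mathcal T}$ that has a CPS exactly when $\mathcal T$ has an infinite branch. Transfinite chains of weak\* derived sets go back to Banach and Mazurkiewicz; see [O] for abstract convex examples. A finite cascade of approximate hedges appears in [KM].

### 4.1 The market

Consider an event tree with root $A_\emptyset$, the same for every $\mathcal T$. For each finite sequence $s$:

- $A_s$ leads to $A_{sn}$ with probability $2^{-n-1}$ for $n\ge1$, and to $B_{s,k}$ with probability $2^{-k}$ for $k\ge2$;
- $B_{s,k}$ leads to one of two leaves $L^\pm_{s,k}$, each with probability $1/2$.

A leaf is reached almost surely. We identify each node with the event that it is visited.

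Let $e_j=(1,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. With $j=|s|$, define
$$\xi=\pm\Big(e_j-\frac1ke_{j+1}\Big)\quad\text{on }L^\pm_{s,k}.$$
By symmetry, $E[\xi1_v]=0$ for every node $v$ that is not a leaf. Attach to each node a box in $[-1,1]^2$:
$$H(L^\pm_{s,k})=\{\xi\},\qquad H(B_{s,k})=\{x\in[-1,1]^2:x\cdot e_j\ge0\},$$
$$H(A_s)=\begin{cases}[\frac13,1]\,e_0,&s=\emptyset,\\ [0,1]\,e_j,&s\in\mathcal T\setminus\{\emptyset\},\\ \{0\},&s\notin\mathcal T.\end{cases}$$

The idea is as follows. A consistent price that is nonzero at $A_s$ must be nonzero at some $B_{s,k}$. That creates a negative component along $e_{j+1}$, which only a nonzero price at some $A_{sn}$ can offset.

We now realize these boxes with the constant cost $\lambda$ on Wiener space. Identify $[-1,1]$ with $[(1-\lambda)^2,1-\lambda]$ by the increasing affine map. Applied to all prices, this map preserves consistent price systems and multiplies gains by a positive constant.

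Let $t_n=1-2^{-n}$. The node $v$ of depth $n$ is known at time $t_n$, and it is *quoted* during the first half of $[t_n,t_{n+1})$. This means the following. If $[y,z]$ is the $i$-th side of $H(v)$, then $S^i$ interpolates linearly, at equally spaced times, between the values
$$1-\lambda,\qquad z,\qquad y/(1-\lambda),\qquad1-\lambda.$$
During the second half, $S^i=1-\lambda$, and the Brownian increment over that half selects the next node. After a leaf has been quoted, $S^i=1-\lambda$ until time 1. This defines $S^{\mathcal T}\in\mathcal S_2$.

Since $z\le1-\lambda\le y/(1-\lambda)$, the market has two properties.

- **(Q1)** While $v$ is quoted, the spread contains $H(v)$. At all other times it is $[-1,1]^2$.
- **(Q2)** While $v$ is quoted, each stock can be bought at the upper end, and sold at the lower end, of its side of $H(v)$.

Almost every path depends on the membership in $\mathcal T$ of only finitely many sequences. By dominated convergence, $\mathcal T\mapsto S^{\mathcal T}$ is continuous.

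### 4.2 Well-founded trees give a free lunch

**Lemma 10.** *If $\mathcal T$ is well founded, then the constant $1/3$ belongs to $C^{(\operatorname{rk}(\emptyset)+1)}$.*

*Proof.* Let $v$ range over the non-leaf nodes of one depth, and let $(h_v)$ be a bounded family of vectors. Buy $h_v$ while $v$ is quoted and unwind at the leaf. By (Q2),
$$\sum_v1_v\Big(h_v\cdot\xi-\max_{x\in H(v)}h_v\cdot x\Big)\in C.\tag{5}$$
For $j=|s|$ put
$$u_s=1_{A_s}\,\xi\cdot e_j,\qquad w_s=1_{A_s}\,\xi\cdot e_{j+1},\qquad y_{s,k}=1_{B_{s,k}}\,\xi\cdot e_j.$$
By (5), $C$ contains $\pm w_s$, $-y_{s,k}$, $\frac13-u_\emptyset$, and $u_s$ for $s\notin\mathcal T$. It also contains countable combinations of these at one depth, with bounded nonnegative coefficients. Splitting $A_s$ into its successors gives
$$u_s=\sum_ky_{s,k}+\sum_nw_{sn},\qquad w_s=\sum_nu_{sn}-\sum_k\frac{y_{s,k}}k.\tag{6}$$

We show by induction on rank that $y_{s,k}\in C^{(\operatorname{rk}(s))}$ for $s\in\mathcal T$. By (6),
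$$\sum_nu_{sn}=\sum_{n:\,sn\notin\mathcal T}u_{sn}+\sum_{n:\,sn\in\mathcal T}\sum_lw_{snl}+\sum_{n:\,sn\in\mathcal T}\sum_ky_{sn,k}.$$
The first two sums lie in $C$. The third is empty if $\operatorname{rk}(s)=0$. Otherwise it is the limit of its finite partial sums. These are bounded by 1, and each lies in some $C^{(\delta)}$ with $\delta<\operatorname{rk}(s)$. So $\sum_nu_{sn}\in C^{(\operatorname{rk}(s))}$, and hence
$$\frac{y_{s,k}}k=\sum_nu_{sn}-w_s-\sum_{l\ne k}\frac{y_{s,l}}l\in C^{(\operatorname{rk}(s))}.$$

One more bounded limit in (6) gives $u_\emptyset\in C^{(\operatorname{rk}(\emptyset)+1)}$. Adding $\frac13-u_\emptyset$ finishes the proof. ∎

### 4.3 Approximate and exact price systems

Let $s\in\mathcal T$ and $j=|s|$. Let $\mathbf k=(k_0,\dots,k_j)$ with all $k_i\ge2$. Put $c_0=1$, $c_{i+1}=c_i/k_i$, and
$$\mu=\mu_{s,\mathbf k}=P+\sum_{i=0}^jc_i\,P(\,\cdot\mid L^+_{s|i,k_i}).$$
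This measure is equivalent to $P$ and has mass at most 3.

Let $X_t=E_\mu[\xi\mid\mathcal F_t]\in[-1,1]^2$. Both $\xi$ and the density of $\mu$ are functions of the leaf, and later nodes are selected by independent Brownian increments. So $X_t=X(v):=E_\mu[\xi\mid v]$ while $v$ is quoted.

We have $X(v)\in H(v)$ at every leaf. The same holds at each $B$-node, because the only extra mass below it sits on its $+$ leaf. If $r$ is not an initial segment of $s$, then $X(A_r)=0\in H(A_r)$. At the remaining nodes the sum telescopes:
$$\int_{A_{s|i}}\xi\,d\mu=\sum_{l=i}^j(c_le_l-c_{l+1}e_{l+1})=c_ie_i-c_{j+1}e_{j+1}.\tag{7}$$
Moreover $c_ie_i/\mu(A_{s|i})\in H(A_{s|i})$, since $s|i\in\mathcal T$ and $c_i\le\mu(A_{s|i})\le3$. By (Q1),
$$\int\sup_t\operatorname{dist}(X_t,H_t)\,d\mu\le(j+1)\,c_{j+1}.\tag{8}$$

**Lemma 11.** *If $\mathcal T$ has an infinite branch, then $S^{\mathcal T}$ has a CPS.*

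*Proof.* Use the same construction along the whole branch, with all $k_i=2$. The mass is 3, and the last term of (7) is absent. So $(\mu/3,X)$ is a CPS. ∎

**Lemma 12.** *If $\mathcal T$ is well founded, there is no free lunch of order $\operatorname{rk}(\emptyset)$.*

*Proof.* We prove the following by induction on $\gamma$. If $s\in\mathcal T$, $\operatorname{rk}(s)\ge\gamma$ and $f\in C^{(\gamma)}$, then for all $k_0,\dots,k_{j-1}$,
$$\limsup_{k_j\to\infty}\int f\,d\mu_{s,\mathbf k}\le0.\tag{9}$$
For $\gamma=0$ this follows from (1) and (8).

Let $\gamma>0$. Take $f_p\to f$ in probability with $|f_p|\le M$, $f_p\in C^{(\delta_p)}$ and $\delta_p<\gamma$. For each $p$, some $sn\in\mathcal T$ has rank at least $\delta_p$. For every $l\ge2$, the measure $\mu_{sn,(\mathbf k,l)}-\mu_{s,\mathbf k}$ is positive and has mass $c_{j+1}$. Letting $l\to\infty$ and using the induction hypothesis at $sn$, we get
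$$\int f_p\,d\mu_{s,\mathbf k}\le Mc_{j+1}.$$
Let $p\to\infty$ and then $k_j\to\infty$. This proves (9).

Finally, take $s=\emptyset$ and $f\ge0$ in (9). Since $\mu_{\emptyset,\mathbf k}\ge P$, we obtain $Ef=0$. ∎

### 4.4 Conclusion

*Proof of Theorem 2.* (a) A market $S$ has a CPS if and only if there are $Z^0,\dots,Z^d\in L^1$ with $Z^0>0$ a.s. and
$$(1-\lambda)S^i_t\,E[Z^0\mid\mathcal F_t]\le E[Z^i\mid\mathcal F_t]\le S^i_t\,E[Z^0\mid\mathcal F_t]$$
for all $i\ge1$ and rational $t$. These conditions are Borel in $(S,Z)$, and $L^1$ is Polish. So the set in (a) is analytic. By Lemmas 10 and 11, its preimage under the continuous map $\mathcal T\mapsto S^{\mathcal T}$ is the set of trees with an infinite branch. Hence it is complete.

(b) Apply Lemmas 10 and 12 to a tree with $\operatorname{rk}(\emptyset)=\gamma$.

(c) Replace the root box by $[0,1]e_0$. The resulting markets form a compact set, and $(P,E[\xi\mid\mathcal F_t])$ is a CPS for each of them. Let $f=u_\emptyset$, which does not depend on $\mathcal T$. If $\mathcal T$ is well founded, the proof of Lemma 10 puts $f$ in some $C^{(\gamma)}$, so its dual price is $0$. Otherwise the measure of Lemma 11 shows that its dual price is at least $1/3$. The well-founded trees do not form a Borel set. ∎

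*Proof of Corollary 4.* Let $\mathcal T$ consist of all sequences of length at most $T-2$, so that $\operatorname{rk}(\emptyset)=T-2$. Use the event tree itself as a discrete market, with the rescaled boxes as spreads. Turn each $A_s$ with $|s|=T-1$ into a leaf with $\xi=0$, and keep prices constant after a leaf. The horizon is then $T$.

The proofs of Lemmas 10 and 12 apply, except that the case $\gamma=0$ of (9) must be checked for unbounded $\phi$. If $f\le G(\phi)$ is bounded, then
$$f\le\sum_{t<T}\phi_t\cdot(X_{t+1}-X_t)+\sum_{t\le T}|\Delta\phi_t|\operatorname{dist}(X_t,H_t).$$
The second sum involves only the nodes $A_{s|i}$, $i\le j$, so it is bounded. The first sum is therefore a martingale transform whose terminal value is bounded below. Such a transform is a martingale [JS]. Hence
$$\int f\,d\mu\le c_{j+1}\sum_{i\le j}|\Delta\phi(A_{s|i})|,$$
which tends to $0$ as $k_j\to\infty$. ∎

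## 5. Scope

Theorem 2 concerns the exact cost $\lambda$. Each $S^{\mathcal T}$ has a CPS at every larger cost, because $\mu_{\emptyset,k}$ violates only one bid constraint, by $O(1/k)$. So the theorem does not conflict with the robust theories. It shows that their use of a second spread cannot be replaced by a better sequential notion of free lunch.

Continuity cannot be dropped from Theorem 1, even when the spread is zero [DS, §7]. The results of [GLR] and [K2] allow jumps under their stronger hypotheses. I do not know whether a fixed finite order of free lunch characterizes consistent price systems for one stock with jumps.

## References

[BLT] B. Bouchard, E. Lépinette, E. Taflin, Robust no-free lunch with vanishing risk, a continuum of assets and proportional transaction costs, *Stochastic Process. Appl.* 124 (2014).

[D] F. Delbaen, Representing martingale measures when asset prices are continuous and bounded, *Math. Finance* 2 (1992).

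[DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.

[DS] F. Delbaen, W. Schachermayer, A general version of the fundamental theorem of asset pricing, *Math. Ann.* 300 (1994).

[G] P. Grigoriev, On low dimensional case in the fundamental asset pricing theorem with transaction costs, *Statist. Decisions* 23 (2005).

[GLR] P. Guasoni, E. Lépinette, M. Rásonyi, The fundamental theorem of asset pricing under transaction costs, *Finance Stoch.* 16 (2012).

[GRS] P. Guasoni, M. Rásonyi, W. Schachermayer, The fundamental theorem of asset pricing for continuous processes under small transaction costs, *Ann. Finance* 6 (2010).

[JBW] S. Jacka, A. Berkaoui, J. Warren, No arbitrage and closure results for trading cones with transaction costs, *Finance Stoch.* 12 (2008); arXiv:math/0602178.

[JK] E. Jouini, H. Kallal, Martingales and arbitrage in securities markets with transaction costs, *J. Econom. Theory* 66 (1995).

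[JS] J. Jacod, A. N. Shiryaev, Local martingales and the fundamental asset pricing theorems in the discrete-time case, *Finance Stoch.* 2 (1998).

[K1] C. Kühn, How local in time is the no-arbitrage property under capital gains taxes?, arXiv:1802.06386, Example 4.6.

[K2] C. Kühn, The fundamental theorem of asset pricing with and without transaction costs, arXiv:2307.00571.

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KM] C. Kühn, A. Molitor, Prospective strict no-arbitrage and the fundamental theorem of asset pricing under transaction costs, *Finance Stoch.* 23 (2019).

[O] M. Ostrovskii, Weak\* closures and derived sets for convex sets in dual Banach spaces, *Studia Math.* (2023).

[S] W. Schachermayer, The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time, *Math. Finance* 14 (2004).
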